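\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\VU}{V_{\mathcal U}}

\title{Hamming Approximation of NP Witnesses Is Hard Far Beyond $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Can an efficient algorithm promise that its guess at a satisfying assignment is never much worse than a typical random guess?}
Sheldon and Young showed that, if $\cc P\ne\cc{NP}$, no polynomial-time algorithm gets within Hamming distance $n/2+O(\sqrt{n\log n})$ of an $n$-bit witness for a universal $\cc{NP}$ verifier. They identified an obstacle to raising this threshold, and for the natural verifier of 3-SAT they left even distance $n/2$ open.

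Our main result raises the threshold to $n/2+n^{1-\epsilon}$, for every $\epsilon>0$ and for 3-SAT itself, unless the polynomial hierarchy collapses. Assuming only $\cc P\ne\cc{NP}$, we show that $k$-SAT is hard to approximate within $n/2+\sqrt{(k/1000)\,n\ln n}$ for every $k\ge3$. This implies the earlier threshold and settles the question about 3-SAT.

For randomized algorithms we obtain the optimal exponent of the failure probability in both ranges. It is the exponent of random guessing.
\end{abstract}

\section{Introduction}

Consider a SAT solver that works by flipping variables, starting from an assignment supplied by a preprocessor. The number of clauses that the starting point satisfies says little about how many flips remain. What matters is its Hamming distance to a solution. A preprocessor that just tosses coins usually gets about half of the variables right, but once in a long while it does much worse. It would seem a modest goal to remove this rare event, say by always getting nearly half of the variables right. This paper shows that the goal is out of reach, and that in a precise sense no efficient preprocessor makes the event much rarer than the coins do.

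\subsection{Previous results}

\paragraph{Definition of Hamming approximation.}
We use the terminology of Sheldon and Young~\cite{SY}. Let $V$ be a polynomial-time verifier, and call $w$ a {\em witness} for $x$ if $V(x,w)$ accepts. A {\em $d(n)$-approximation algorithm} for $V$ runs in polynomial time and, given $(x,n)$ such that $x$ has an $n$-bit witness, returns an $n$-bit string within Hamming distance $d(n)$ of some such witness. A randomized algorithm has {\em failure probability} $\delta(n)$ if on each such input it misses this goal with probability at most $\delta(n)$. We assume that algorithms are clocked and return $n$ bits on every input. By Hoeffding's inequality, random guessing is an $(n/2+\Delta)$-approximation algorithm for every verifier, with failure probability
\begin{equation}\label{eq:guess}
\exp(-2\Delta^2/n).
\end{equation}
By an approximation algorithm {\em for $k$-SAT} we mean one for the natural verifier. Its instances are CNF formulas with $n$ variables and at most $k$ literals per clause, and its witnesses are the satisfying assignments.

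\paragraph{Some verifiers are hard to approximate within $n/2+O(\sqrt{n\log n})$.}
Kumar and Sivakumar~\cite{KS} used error-correcting codes to build verifiers that are hard to approximate within distances somewhat below $n/2$. Better codes~\cite{GSu,GR} brought the threshold to $n/2-n^{2/3+\epsilon}$. Sheldon and Young crossed $n/2$. Their main theorem concerns the verifier $\VU$ of the universal $\cc{NP}$-complete language, whose instances contain an arbitrary verifier, an input, and a unary time bound. It says that, for any constant $\alpha>0$, an $(n/2+\sqrt{\alpha n\ln n})$-approximation algorithm for $\VU$ implies $\cc P=\cc{NP}$. A randomized one with failure probability $O(n^{-4\alpha-1}/\sqrt{\log n})$ implies $\cc{RP}=\cc{NP}$. (We quote the arXiv version of~\cite{SY} throughout.)

They also explained why their method stops there. By~\eqref{eq:guess}, at larger distances random guessing fails too rarely for an ordinary black-box reduction to notice. They suggested that polynomial-size circuits might in fact achieve distance $n/2+O(\sqrt{n\log n})$.

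\paragraph{3-SAT is hard to approximate within $n/2-n^\epsilon$.}
Feige, Langberg and Nissim~\cite{FLN} proved a threshold of $n/2-n^{1-\delta}$, for some $\delta>0$, for 3-SAT and other natural verifiers. Sheldon and Young improved it to $n/2-n^\epsilon$ for every $\epsilon>0$. Their leading open problem is whether 3-SAT can be approximated within $n/2$, either deterministically or with high probability. We know of no later improvement to this threshold or to the one for $\VU$.

\paragraph{Other related work.}
A {\em membership comparator} for a language takes a tuple of strings and rules out one value of their membership vector. Comparators of small logarithmic arity for SAT give $\cc P=\cc{NP}$, by pruning the self-reduction tree~\cite{AA,BKS,Ogi}. Sivakumar~\cite{Siv} handled every logarithmic arity when the witness is unique. Amir, Beigel and Gasarch~\cite[Thm.~4.4 of the long version]{ABG} showed that comparators of polynomial arity put a language in $\cc{NP/poly}\cap\cc{coNP/poly}$, and Ben Daniel~\cite{BD} recently extended this to randomized comparators that slightly beat guessing. For the range avoidance problem, Ilango, Li and Williams~\cite{ILW} proved conditional hardness by guessing nondeterministically a rare input on which a deterministic algorithm gives itself away. We draw on all of these ideas.

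\subsection{New results}

\paragraph{3-SAT is hard to approximate within $n/2+n^{1-\epsilon}$.}
Our main result (Thm.~\ref{thm:main}) is the following.
\begin{quote}\em
Fix any $\epsilon>0$. If 3-SAT has an $(n/2+n^{1-\epsilon})$-approximation algorithm, even a nonuniform one, then $\cc{NP}\subseteq\cc{coNP/poly}$.
\end{quote}
The conclusion collapses the polynomial hierarchy to its third level~\cite{Yap}. So, under a standard hypothesis that is stronger than $\cc P\ne\cc{NP}$, the excess over $n/2$ grows from $\sqrt{n\log n}$ to $n^{1-\epsilon}$, and the circuits suggested in~\cite{SY} do not exist.

The proof rests on a 3-CNF gadget that expands a short {\em label} into many variables, in such a way that every string is far from the expansions of some labels. An approximation algorithm therefore rules out those labels. We tie each bit of the label to a pair of formulas, so that the label must record which member of each pair is satisfiable. The algorithm then acts much like a membership comparator. The last step uses nondeterminism, which can locate exponentially rare events, and this is how we pass the obstacle described above.

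\paragraph{If $\cc P\ne\cc{NP}$, 3-SAT is hard to approximate beyond $n/2$.}
Under the original hypothesis we prove (Thm.~\ref{thm:log}(i)):
\begin{quote}\em
Fix any $k\ge3$. If $k$-SAT has an $(n/2+\sqrt{(k/1000)\,n\ln n})$-approximation algorithm, then $\cc P=\cc{NP}$.
\end{quote}
The case $k=3$ answers the open problem of~\cite{SY} for deterministic algorithms.

\paragraph{Random guessing has the best possible failure exponent.}
Fix $\eta>0$. We show that no algorithm for 3-SAT achieves distance $n/2+\Delta$ with failure probability $\exp(-(2+\eta)\Delta^2/n)$ in either of two cases:
\begin{itemize}
\item $\Delta=\sqrt{\alpha n\ln n}$ for any $\alpha>0$, assuming $\cc{RP}\ne\cc{NP}$ (Thm.~\ref{thm:log}(ii));
\item $\Delta=n^{1-\epsilon}$ for any $0<\epsilon<1/2$, assuming $\cc{NP}\not\subseteq\cc{coNP/poly}$ (Thm.~\ref{thm:main}).
\end{itemize}
By~\eqref{eq:guess}, the constant 2 is optimal. In the first case the exponent $4\alpha+1$ of~\cite{SY} drops to any constant above $2\alpha$. (The estimate of roughly $n^{-4\alpha}$ given there for random guessing is a valid lower bound on its failure probability, but is not tight.) Taking $\alpha$ small shows that distance $n/2$ is hard with failure probability $n^{-\delta}$, for any $\delta>0$. This answers the randomized form of the open problem.

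\paragraph{The same bounds hold for the universal verifier.}
An approximation algorithm for $\VU$ yields one for every verifier, and every paddable $\cc{NP}$-complete language has a verifier that is as hard to approximate as $\VU$~\cite[\S1.2]{SY}. All of our bounds therefore carry over to those verifiers. In particular, Thm.~\ref{thm:log} with $k\ge1000\alpha$ and $\eta=1$ implies both parts of the main theorem of~\cite{SY}.

\section{Every string is far from some solutions of a 3-CNF gadget}\label{sec:gadget}

This section builds the gadget that all three reductions use. It is a version of the Gale--Berlekamp switching game~\cite{BS}, with the column switches drawn from a dual BCH code as in~\cite{ABI}. The difficulty specific to 3-SAT is that auxiliary variables count toward the distance, and an algorithm may predict them well. We arrange that almost all of them flip together with one bit of the label.

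\paragraph{The gadget.}
Fix integers $\beta,T\ge1$, and put $b=2^\beta$ and $R=2\beta+1+T$. Identify $\bits^\beta$ linearly with the field $\mathbb F_b$, and for $x\in\mathbb F_b$ let $\gamma_x=(x,x^3)\in\bits^{2\beta}$. A {\em label} is a string
\[
\lambda=(z,s_0,s_1,\dots,s_T)\in\bits^R,\qquad z\in\bits^{2\beta}.
\]
The gadget has $R$ variables holding a label, $2\beta b$ {\em chain} variables $u_{x,j}$, and $Tb$ {\em table} variables $y_{i,x}$. Writing $u_{x,0}$ for $s_0$, its constraints are
\[
u_{x,j}=u_{x,j-1}\oplus\gamma_{x,j}z_j\quad(1\le j\le2\beta),
\qquad
y_{i,x}=u_{x,2\beta}\oplus s_i\quad(1\le i\le T),
\]
for all $x\in\mathbb F_b$. Each constraint involves at most three variables, so the gadget is a 3-CNF formula. Each label extends to exactly one solution, in which $y_{i,x}=s_0\oplus s_i\oplus\langle z,\gamma_x\rangle$.

A {\em host} is a CNF formula that contains the gadget, with its $n$ variables split into the $Tb$ table variables, $n_1$ {\em signed} variables, and $n_0$ {\em residual} variables. Each signed variable $\xi$ comes with an efficiently computable function $g_\xi$ such that $\xi=s_0\oplus g_\xi(z)$ in every satisfying assignment. We always count the chain variables as signed and the label variables as residual.

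Thus every label dictates values for the table and signed variables. For $a\in\bits^n$, let $\cor(a,\lambda)$ be the number of these variables on which $a$ agrees with the dictated value, minus the number on which it disagrees. Say that $\lambda$ is {\em $\Delta$-far from $a$} if $\cor(a,\lambda)<-2\Delta-n_0$. The number of disagreements is $(n-n_0-\cor(a,\lambda))/2$, which gives:

\begin{fact}\label{fact:far}
If a satisfying assignment of a host is within distance $n/2+\Delta$ of $a$, then its label is not $\Delta$-far from $a$.
\end{fact}

The next two lemmas supply far labels. Fix $a$ and define
\[
Y_i(z)=\sum_{x\in\mathbb F_b}(-1)^{a(y_{i,x})+\langle z,\gamma_x\rangle},
\qquad
G(z)=\sum_{\xi\text{ signed}}(-1)^{a(\xi)+g_\xi(z)} .
\]
With $\sigma_0=(-1)^{s_0}$ and $\sigma_i=(-1)^{s_0+s_i}$, we have
\begin{equation}\label{eq:cor}
\cor(a,\lambda)=\sigma_0G(z)+\sum_{i=1}^T\sigma_iY_i(z).
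\end{equation}
For a uniform label, $z,\sigma_0,\dots,\sigma_T$ are independent and uniform. Moreover,
\begin{equation}\label{eq:moments}
\E[Y_i^2]=b,\qquad \E[Y_i^4]\le3b^2 .
\end{equation}
The first equation holds because the $\gamma_x$ are distinct. The fourth moment is at most the number of quadruples with $\gamma_{x_1}+\gamma_{x_2}=\gamma_{x_3}+\gamma_{x_4}$. In such a quadruple put $c=x_1+x_2=x_3+x_4$. If $c=0$, then $x_1=x_2$ and $x_3=x_4$. Otherwise the identity $x_1^3+x_2^3=c^3+cx_1x_2$ gives $x_1x_2=x_3x_4$, so $\{x_1,x_2\}=\{x_3,x_4\}$. Either way the four elements pair up, which leaves at most $3b^2$ quadruples.

\begin{lemma}\label{lem:one}
Given a host and $a\in\bits^n$, one can find in polynomial time a label $\lambda$ with $\cor(a,\lambda)\le-T\sqrt{b/3}$.
\end{lemma}

\begin{proof}
We use the fourth moment method~\cite{Ber}. By H\"older's inequality and~\eqref{eq:moments},
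\[
\E|Y_i|\ge(\E[Y_i^2])^{3/2}/(\E[Y_i^4])^{1/2}\ge\sqrt{b/3}.
\]
Try all $b^2\le n^2$ values of $z$ to find one with $\sum_i|Y_i(z)|\ge T\sqrt{b/3}$. Then choose $s_0$, and after it $s_1,\dots,s_T$, so that no term of~\eqref{eq:cor} is positive.
\end{proof}

To count far labels with the right exponent we need Kolmogorov's converse exponential inequality.

\begin{proposition}[{\cite[Lemma~8.1]{LT}}]\label{prop:kol}
For each $\theta>0$ there are $K_\theta,\delta_\theta>0$ with the following property. Let $Z_1,\dots,Z_T$ be independent, with mean zero and $|Z_i|\le B$, and let $W=\sum_i\E[Z_i^2]>0$. If $t\ge K_\theta\sqrt W$ and $tB\le\delta_\theta W$, then
$\Pr[\sum_iZ_i>t]\ge\exp(-(1+\theta)t^2/(2W))$.
\end{proposition}

\begin{lemma}\label{lem:many}
For each $\eta>0$ there is a constant $C$ with the following property. Suppose that a host and a number $\Delta>0$ satisfy
\[
n_1\le n/C,\qquad n_0\le\Delta/C,\qquad C\le\Delta^2/n\le T/C .
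\]
Then for every $a\in\bits^n$, at least a fraction $\exp(-(2+\eta)\Delta^2/n)$ of the labels are $\Delta$-far from $a$.
\end{lemma}

\begin{proof}
Choose $0<\theta\le1/4$ with $2(1+\theta)/(1-2\theta)<2+\eta/2$, and put $M=\sqrt{3/\theta}$. We will take $C\ge4$ large in terms of $\theta$ and $\eta$. Since $\Delta^2\le nT\le n^2$, we have $n_0\le n/C$, and so $(1-2/C)n\le Tb\le n$.

Let $\tilde Y_i$ equal $Y_i$ if $|Y_i|\le M\sqrt b$, and $0$ otherwise. By~\eqref{eq:moments},
\[
\E[\tilde Y_i^2]\ge b-\E[Y_i^4]/(M^2b)\ge(1-\theta)b .
\]
So $W(z)=\sum_i\tilde Y_i(z)^2$ has mean at least $(1-\theta)Tb$, and it never exceeds $M^2Tb$. Hence $W(z)\ge(1-2\theta)Tb$ for at least a fraction $\theta/M^2$ of the strings $z$. Fix such a $z$. Then $n/4\le W\le M^2n$.

Put $t=2\Delta+n_0$, so that $2\Delta\le t\le(2+1/C)\Delta$. We have
\[
t\ge2\sqrt{Cn}\ge\frac{2\sqrt C}{M}\sqrt W,
\qquad
tM\sqrt b\le3M\sqrt{nTb/C}\le\frac{12M}{\sqrt C}\,W .
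\]
For large $C$, Prop.~\ref{prop:kol} therefore applies to $Z_i=-\sigma_i\tilde Y_i(z)$, and gives
\[
\Pr\Big[\sum_i\sigma_i\tilde Y_i(z)<-t\Big]\ge\exp(-\mu\Delta^2/n),
\qquad
\mu=\frac{(1+\theta)(2+1/C)^2}{2(1-2\theta)(1-2/C)} .
\]
The rest of the sum~\eqref{eq:cor} consists of $\sigma_0G(z)$ and the terms with $|Y_i(z)|>M\sqrt b$. It is symmetric and depends on other signs, so it is nonpositive with probability at least $1/2$, independently of the event above. The fraction of far labels is thus at least $\frac{\theta}{2M^2}\exp(-\mu\Delta^2/n)$. For large $C$ we have $\mu\le2+\eta/2$ and $\frac{\theta}{2M^2}\ge e^{-\eta C/2}\ge\exp(-(\eta/2)\Delta^2/n)$, and the lemma follows.
\end{proof}

\section{3-SAT is hard to approximate within $n/2+n^{1-\epsilon}$}\label{sec:main}

This section proves the main theorem. We first show that the ability to rule out labels yields short proofs of unsatisfiability.

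A {\em formula of size $m$} is a 3-CNF formula over $w_1,\dots,w_m$ with at most $m$ clauses. An {\em array} $X$ consists of $2R$ such formulas $X_j^c$, for $1\le j\le R$ and $c\in\bits$. It has {\em key} $\kappa\in\bits^R$ if, for every $j$, the formula $X_j^{\kappa_j}$ is satisfiable and $X_j^{1-\kappa_j}$ is not. Not every array has a key.

The lemma below is a variant of the advice theorems for membership comparators~\cite{ABG,BD}. We need a guarantee that holds only on arrays with a key, and a baseline $p$ that may be much larger than $2^{-R}$, so we give a full proof. Its two steps are in the spirit of Kadin's hard/easy argument~\cite{Kad} and the covering argument of Fortnow and Santhanam~\cite{FS}. We use the set lower bound protocol, with its coins fixed after amplification.

\begin{proposition}[Goldwasser and Sipser~\cite{GSi}]\label{prop:gs}
There are polynomial-size nondeterministic circuits that take a Boolean circuit $E$, a rational $\tau>0$, and an integer $R$ in unary, accept if $\Pr[E=1]\ge\tau$, and reject if $\Pr[E=1]\le\tau/(1+1/R)$. The probability is over a uniform input to $E$.
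\end{proposition}

\begin{lemma}\label{lem:advice}
Suppose that for each large $m$ there are an integer $1\le R\le m^{O(1)}$, a real $p>0$, and a randomized circuit of size $m^{O(1)}$ that takes an array $X$ and a string $\lambda\in\bits^R$, and whose acceptance probability $f(X,\lambda)$ satisfies:
\begin{itemize}
\item[(a)] for every array $X$ there is a $\lambda$ with $f(X,\lambda)\ge p$;
\item[(b)] if $X$ has key $\kappa$, then $f(X,\kappa)\le p/8$.
\end{itemize}
Then $\cc{NP}\subseteq\cc{coNP/poly}$.
\end{lemma}

\begin{proof}
Let $\rho=1+1/R$, so that $2\le\rho^R$ and $\rho^{2R}<8$. Let $N$ be the number of random bits that the circuit uses.

\medskip\noindent{\em Tests.}
A {\em type} is a tuple of integers $(j,c,r,q)$ with $1\le j\le R$, $c\in\bits$, $0\le r<R$ and $0\le q\le RN$. The number $Q$ of types is polynomial in $m$. A {\em test} is specified by a type and an array whose position $(j,c)$ is blank. It is the polynomial-size nondeterministic circuit that does the following on a formula $\phi$ of size $m$.
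\begin{enumerate}
\item Put $\phi$ in the blank position.
\item Guess $\lambda\in\bits^R$ with $\lambda_j=c$, and a set $I$ of $r$ indices other than $j$.
\item For each $i\in I$, guess a formula of size $m$ and an assignment, check that the assignment satisfies it, and write the formula over position $(i,\lambda_i)$. Call the resulting array $X''$.
\item Using Prop.~\ref{prop:gs}, accept if $f(X'',\lambda)\ge\rho^{-q}$ and reject if $f(X'',\lambda)\le\rho^{-q-1}$.
\end{enumerate}
A test is {\em sound} if it has no accepting computation on any satisfiable $\phi$.

\medskip\noindent{\em Every array of unsatisfiable formulas certifies one of its entries.}
Let $X$ be an array of unsatisfiable formulas. We claim that, for some type $(j,c,r,q)$, the test obtained by blanking position $(j,c)$ of $X$ is sound and accepts $X_j^c$.

A {\em variant of rank $r$} is a pair $(X',\lambda)$, where $X'$ arises from $X$ by writing satisfiable formulas over the positions $(i,\lambda_i)$ for exactly $r$ indices $i$. Give it the {\em weight} $\rho^{2r}f(X',\lambda)$. By (a), some variant of rank $0$ has weight at least $p$. In a variant of rank $R$, the array $X'$ has key $\lambda$, so by (b) its weight is less than $p$. Hence a variant $(X^*,\lambda^*)$ of maximum weight has rank $r<R$.

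Let $j$ be an index that this variant leaves untouched, and let $c=\lambda^*_j$. Put $P=f(X^*,\lambda^*)$. Since $P>0$, we have $P\ge2^{-N}$, so there is an integer $0\le q\le RN$ with $\rho^{-q}\le P<\rho^{1-q}$. The resulting test accepts $X_j^c$, by guessing $(X^*,\lambda^*)$.

Now let $\phi$ be satisfiable. Every pair $(X'',\lambda)$ that reaches step 4 is then a variant of $X$ of rank $r+1$. By maximality, $f(X'',\lambda)\le\rho^{-2}P<\rho^{-q-1}$, so step 4 rejects. This proves the claim.

\medskip\noindent{\em Polynomially many sound tests suffice.}
Let $U$ be any nonempty set of unsatisfiable formulas of size $m$. Draw the entries of $X$ independently and uniformly from $U$. Some single type $(j,c,r,q)$ satisfies the claim with probability at least $1/Q$. The test does not depend on the entry $X_j^c$. So, by averaging, we can fix the other entries to get one sound test that accepts at least a fraction $1/Q$ of $U$.

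Start with all unsatisfiable formulas of size $m$, and repeatedly remove those accepted by such a test. There are $2^{O(m\log m)}$ formulas, so none remain after $O(Qm\log m)$ rounds. The disjunction of the chosen tests is a polynomial-size nondeterministic circuit that accepts exactly the unsatisfiable formulas of size $m$. Thus $\cc{coNP}\subseteq\cc{NP/poly}$, which is equivalent to the conclusion.
\end{proof}

We can now state the main theorem in full. It includes deterministic algorithms, whose failure probability is zero. For them the restriction $\epsilon<1/2$ loses nothing, since decreasing $\epsilon$ weakens the guarantee.

\begin{theorem}\label{thm:main}
Fix constants $0<\epsilon<1/2$ and $\eta>0$. Suppose that 3-SAT has an $(n/2+n^{1-\epsilon})$-approximation algorithm $A$ with failure probability $\exp(-(2+\eta)n^{1-2\epsilon})$. Then $\cc{NP}\subseteq\cc{coNP/poly}$. The same holds if $A$ is a family of randomized polynomial-size circuits.
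\end{theorem}

\begin{proof}
We build a host whose label must be the key of a given array, and apply Lemma~\ref{lem:advice} to the circuit that accepts the labels far from $A$'s output.

\medskip\noindent{\em The host.}
Given $m$, let $b=2^\beta$ be the least power of two with $b\ge m^4$. Let $T=\lceil b^{2/(3\epsilon)-1}\rceil$ and $R=2\beta+1+T$. All of these are polynomial in $m$.

For an array $X$, form $\Psi(X)$ by adding the following to the gadget. For each $j\le R$, take a private copy of the variables $w_1,\dots,w_m$, and $2m$ spare variables. For each $c\in\bits$ and each clause $\ell_1\vee\ell_2\vee\ell_3$ of $X_j^c$, written over that copy, take an unused spare variable $v$ and add
\[
\big((\lambda_j\ne c)\vee\ell_1\vee v\big)\wedge\big(\neg v\vee\ell_2\vee\ell_3\big).
\]
Here $\lambda_j$ is the $j$th label variable, and short clauses are filled out by repeating a literal. The result is a 3-CNF formula. A label occurs in a satisfying assignment exactly when all the formulas $X_j^{\lambda_j}$ are satisfiable. In particular, if $X$ has key $\kappa$, then $\Psi(X)$ is satisfiable and all of its satisfying assignments have label $\kappa$.

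\medskip\noindent{\em The parameters.}
Count the new variables as residual. Then $n_1=2\beta b$ and $n_0=(3m+1)R$, whatever $X$ is. Because $\epsilon<1/2$, we have $T\ge b^{1/3}$. So, as $m\to\infty$,
\[
n_1=o(Tb),\qquad n_0=O(Tb^{1/4}),\qquad n\sim Tb\sim b^{2/(3\epsilon)} .
\]
Put $\Delta=n^{1-\epsilon}$. Since $n^\epsilon\sim b^{2/3}$, we get $\Delta\sim Tb^{1/3}$ and $\Delta^2/n\sim Tb^{-1/3}$. Thus $n_1=o(n)$, $n_0=o(\Delta)$, and $\Delta^2/n=o(T)$, while $\Delta^2/n=n^{1-2\epsilon}\to\infty$. For large $m$, Lemma~\ref{lem:many} applies with $\eta/2$ in place of $\eta$. For every $a\in\bits^n$, then, the fraction of labels that are $\Delta$-far from $a$ is at least
\[
p=\exp\big(-(2+\eta/2)n^{1-2\epsilon}\big).
\]

\medskip\noindent{\em The circuit.}
On input $(X,\lambda)$, run $A$ on $\Psi(X)$, and accept if $\lambda$ is $\Delta$-far from the output. This circuit has size polynomial in $m$. Whatever $A$ outputs, a fraction at least $p$ of the labels are accepted. So the average of $f(X,\lambda)$ over $\lambda$ is at least $p$, which gives (a).

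If $X$ has key $\kappa$, then by Fact~\ref{fact:far} the circuit accepts $(X,\kappa)$ only when $A$ fails. This has probability at most $p\cdot\exp(-(\eta/2)n^{1-2\epsilon})$, which is at most $p/8$ for large $m$. That gives (b), and Lemma~\ref{lem:advice} completes the proof.
\end{proof}

\section{SAT is NP-hard to approximate within $n/2+\Theta(\sqrt{n\log n})$}\label{sec:log}

When $T=O(\log b)$ there are only polynomially many labels, and we can dispense with nondeterminism and advice.

\begin{theorem}\label{thm:log}
Fix an integer $k\ge3$ and constants $\alpha,\eta>0$.

\smallskip\noindent{\em (i)} If $k$-SAT has an $(n/2+\sqrt{(k/1000)\,n\ln n})$-approximation algorithm $A$, then $\cc P=\cc{NP}$.

\smallskip\noindent{\em (ii)} If 3-SAT has an $(n/2+\sqrt{\alpha n\ln n})$-approximation algorithm $A$ with failure probability $n^{-(2+\eta)\alpha}$, then $\cc{RP}=\cc{NP}$.
\end{theorem}

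\begin{proof}
Let $\phi$ be a 3-CNF formula over $w_1,\dots,w_m$, with $m$ large. Call a string {\em live} if it is a prefix of a satisfying assignment of $\phi$. Both parts use the following standard search, with a polynomial bound $K$ and a pruning rule to be specified.
\begin{enumerate}
\item Let the list $L$ contain just the empty string.
\item Repeat $m$ times: replace each entry of $L$ by its two one-bit extensions; then, while $|L|\ge K$, delete one entry chosen by the pruning rule.
\item Check whether any entry of $L$ satisfies $\phi$.
\end{enumerate}
The rule is invoked at most $mK$ times. If $\phi$ is satisfiable and the rule never deletes the last live entry, the search finds a satisfying assignment.

\medskip\noindent{\em Proof of part (i).}
Let $\beta$ be the least multiple of 4 with $b=2^\beta\ge m^4$. Let $T=(k-2)\beta/4$, and let $K=2^R$, which is polynomial in $m$. The rule takes any $K$ entries of $L$ and indexes them by labels, as $(v_\lambda)$. It then builds a $k$-CNF host whose satisfying assignments correspond to the pairs $(\lambda,w)$ such that $w$ satisfies $\phi$ and begins with $v_\lambda$.

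This host must store a table with more than $n^2$ entries, while having only about $\sqrt n$ residual variables. We store the table in the clauses, in the manner of~\cite{DvM}, and address it mostly through signed variables.

\medskip\noindent{\em The host.}
Start with the gadget and $\phi$. Split $(s_1,\dots,s_T)$ into blocks $S_1,\dots,S_{k-2}$ of $\beta/4$ bits each, and split $z$ into halves $z^1,z^2$ of $\beta$ bits each.

For a tuple $J$ of variables, we can introduce an indicator variable $[J=\pi]$ for every bit pattern $\pi$. This takes fewer than $2^{|J|+1}$ new variables and only 3-clauses: introduce indicators for all prefixes of $J$, each defined as the conjunction of a shorter one and a literal. Do this for the tuples
\[
S_2,\dots,S_{k-2},\qquad (S_1,s_0,w_h)\ \ (h\le m),\qquad (s_0,z_j)\ \ (j\le2\beta).
\]
These indicators, the label, and $w$ are the residual variables. So $n_0=O(mb^{1/4})=O(\sqrt b)$.

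Next, for $i\in\{1,2\}$ and each nonempty string $\pi$ of at most $\beta$ bits, add a signed variable $e^i_\pi$. It is to equal $\neg s_0$ if $z^i$ begins with $\pi$, and $s_0$ otherwise. For empty $\pi$, let $e^i_\pi$ stand for the literal $\neg s_0$. To force these values, let $|\pi|<\beta$ and let $z_j$ be bit number $|\pi|+1$ of $z^i$. For all bits $c$ and $d$, add the constraints
\[
[(s_0,z_j)=(c,d)]\Rightarrow(e^i_{\pi d}=e^i_\pi),
\qquad
[(s_0,z_j)=(c,1-d)]\Rightarrow(e^i_{\pi d}=c).
\]
Each involves at most three variables, and by induction on $|\pi|$ they force the intended values. There are fewer than $4b$ variables $e^i_\pi$.

Finally, consider each label $\lambda$, with halves $\zeta^1,\zeta^2$, bit $s_0=c$, and blocks $\pi_1,\dots,\pi_{k-2}$. For each position $h$ of $v_\lambda$, holding the bit $d$, add the clause
\[
(e^1_{\zeta^1}=c)\ \vee\ (e^2_{\zeta^2}=c)\ \vee\ \neg[(S_1,s_0,w_h)=(\pi_1,c,1-d)]\ \vee\ \bigvee_{g=2}^{k-2}\neg[S_g=\pi_g].
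\]
It has $k$ literals. Its last $k-2$ literals are all false exactly when $s_0=c$, every $S_g$ equals $\pi_g$, and $w_h\ne d$. Given $s_0=c$, its first two literals are both false exactly when $z=(\zeta^1,\zeta^2)$. So the clause is violated exactly when the label is $\lambda$ and $w_h\ne d$. The host therefore has the required satisfying assignments, and it is built in polynomial time.

\medskip\noindent{\em The rule.}
Run $A$ on the host to get $a$. Find a label $\lambda$ by Lemma~\ref{lem:one}, and delete $v_\lambda$.

\medskip\noindent{\em Correctness.}
We have $n=Tb+2\beta b+O(b)\sim(k+6)\beta b/4$, so $\ln n\sim\beta\ln2$. Also $n_0=o(T\sqrt b)$. Hence
\[
\frac{\big((T\sqrt{b/3}-n_0)/2\big)^2}{n\ln n}
\ \longrightarrow\ \frac{(k-2)^2}{48(k+6)\ln2}
\ \ge\ \frac{k}{27\cdot48\ln2}\ >\ \frac{k}{900},
\]
where we used $(k-2)/k\ge1/3$ and $(k-2)/(k+6)\ge1/9$. For large $m$, then, $\lambda$ is $\Delta$-far from $a$, where $\Delta=\sqrt{(k/1000)\,n\ln n}$.

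If none of the $K$ chosen entries is live, the deletion is harmless. Otherwise the host is satisfiable, and $a$ is within $n/2+\Delta$ of a satisfying assignment, with some label $\lambda^*$. The entry $v_{\lambda^*}$ is live, and $\lambda^*\ne\lambda$ by Fact~\ref{fact:far}. So a live entry survives, and the search solves 3-SAT in polynomial time. This proves part (i).

\medskip\noindent{\em Proof of part (ii).}
By the theorem of Valiant and Vazirani~\cite{VV}, it suffices to find the satisfying assignment with probability at least $1/2$ when $\phi$ has exactly one. In that case $L$ has at most one live entry. As in~\cite{Siv}, uniqueness lets us compute the label from the witness, so no table is needed.

Choose $\alpha'>\alpha$ with $(2+\eta/2)\alpha'<(2+\eta)\alpha$. Let $C$ be the constant of Lemma~\ref{lem:many} for $\eta/2$. Let $b=2^\beta$ be the least power of two with $b\ge m^4$, and let $T=\lceil C(2+\alpha')\rceil\beta$. Again $2^R$ is polynomial in $m$.

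\medskip\noindent{\em The host.}
Suppose that the entries of $L$ have $j$ bits, and let $v^*$ be the live string of that length. For an affine map $h:\mathbb F_2^j\to\mathbb F_2^R$, let $\Psi_h$ consist of the gadget, $\phi$, and the constraint $\lambda=h(w_1,\dots,w_j)$. We write this constraint with 3-clauses, using $m$ partial-sum variables for each bit of the label. Then $\Psi_h$ is satisfiable, and its label is forced to be $h(v^*)$. Count $w$ and the partial sums as residual, so that $n_1=2\beta b$ and $n_0=R+m+Rm=o(\sqrt b)$.

Compute an integer $\Delta$ with $\alpha\ln n\le\Delta^2/n\le\alpha'\ln n$. For large $m$ we have $\ln n\le\beta$, and the hypotheses of Lemma~\ref{lem:many} hold. So every string has at least a fraction $p=n^{-(2+\eta/2)\alpha'}$ of the labels $\Delta$-far from it. By the choice of $\alpha'$, the failure probability of $A$ is at most $p/8$ for large $m$. Take $K$ to be a polynomially bounded integer with $K\ge2^R/p^2$.

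\medskip\noindent{\em The rule.}
In one {\em trial}, choose $h$ uniformly at random, run $A$ on $\Psi_h$ to get $a$, and {\em accuse} each $v\in L$ such that $h(v)$ is $\Delta$-far from $a$. Run at least $32m/p^2$ independent trials, a polynomial number, and delete an entry that was accused most often.

\medskip\noindent{\em Correctness.}
By Fact~\ref{fact:far}, a trial accuses $v^*$ with probability at most $p/8$.

Let $D_h$ be the statistical distance between a uniform label and $h(v)$, for $v$ uniform in $L$. Random affine maps are pairwise independent, so the leftover hash lemma~\cite{ILL} gives
\[
\E[D_h]\le\tfrac12\sqrt{2^R/|L|}\le p/2 .
\]
For every $h$ and every output $a$, a trial accuses at least a fraction $p-D_h$ of $L$. Hence some fixed entry is accused with probability at least $p/2$.

By Hoeffding's inequality, except with probability $2e^{-m}$, that entry is accused in at least a fraction $3p/8$ of the trials, while $v^*$ is accused in at most a fraction $p/4$. Then $v^*$ is not deleted. A union bound over the at most $mK$ deletions shows that the search succeeds with probability $1-o(1)$.
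\end{proof}

\section{Gaps that remain}

The best known deterministic algorithm for $\VU$ achieves only distance $n-O(1)$~\cite{SY}, so a gap remains above $n/2+n^{1-\epsilon}$. Our proof does not reach $(1/2+\delta)n$. Each bit of the label costs about $m$ residual variables, which forces $b$ to grow with $m$, and the gadget gains only about $n/\sqrt b$.

For $\VU$, a cryptographic assumption closes most of the gap. The argument is a direct adaptation of the one in~\cite{ILW}. Assume that for every polynomial $\ell=\ell(m)$ there are polynomial-time algorithms $\mathrm{Enc}$ (randomized) and $\mathrm{Dec}$ (deterministic) with two properties, for formulas $\phi$ of size $m$ and messages $y\in\bits^\ell$.
\begin{itemize}
\item If $w$ satisfies $\phi$, then $\mathrm{Dec}(\mathrm{Enc}(\phi,y),w)=y$ always.
\item If $\phi$ is unsatisfiable, $m$ is large, and $y$ is uniform, then polynomial-size circuits distinguish $(y,\mathrm{Enc}(\phi,y))$ from $(y,\mathrm{Enc}(\phi,0^\ell))$ with advantage less than $2^{-\ell}$.
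\end{itemize}
Perfectly correct, subexponentially secure witness encryption~\cite{GGSW} provides this, with a large enough polynomial security parameter.

\begin{observation}
Under this assumption, if $\VU$ has a deterministic $(n-n^\epsilon)$-approximation algorithm for some constant $\epsilon>0$, then $\cc{NP}=\cc{coNP}$.
\end{observation}

\begin{proof}
Let $\ell=m^{\lceil1/\epsilon\rceil}$ and $n=m+\ell$, so that $n^\epsilon>m$. Consider the verifier that accepts the witness $(w,y)$ for the instance $(\phi,c)$ when $w$ satisfies $\phi$ and $\mathrm{Dec}(c,w)=y$. It inherits an $(n-n^\epsilon)$-approximation algorithm $A$. A {\em refutation} of $\phi$ is a message $y$, together with coins for $\mathrm{Enc}$, such that the output of $A$ on $(\phi,\mathrm{Enc}(\phi,y))$ ends in the complement of $y$.

If $\phi$ is satisfiable, witnesses exist and all end in $y$. Such an output would be at distance at least $\ell>n-n^\epsilon$ from each of them, so there is no refutation. If $\phi$ is unsatisfiable and $y$ is uniform, the output of $A$ on $(\phi,\mathrm{Enc}(\phi,0^\ell))$ ends in the complement of $y$ with probability exactly $2^{-\ell}$. By the second property this probability stays positive with $\mathrm{Enc}(\phi,y)$, so a refutation exists.
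\end{proof}

A smaller gap concerns 3-SAT at distance $n/2+\sqrt{\alpha n\ln n}$. We rule out every $\alpha$ if $\cc{RP}\ne\cc{NP}$, but only $\alpha\le3/1000$ if merely $\cc P\ne\cc{NP}$, because three-literal clauses limit the size of the stored table. The main question that we leave open is this one:
\begin{quote}\em
Does a polynomial-time algorithm that always gets one percent of some satisfying assignment right collapse the polynomial hierarchy?
\end{quote}

\end{document}
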